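# Hardness and Approximation of Multi-Robot Patrol-Scheduling with Min-Max Latency on a Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** A team of $k$ unit-speed robots must visit $n$ weighted sites forever. The goal is to minimize the maximum weighted latency: the largest product of a site's weight and the time it is left unvisited. We study sites on a line, where the complexity of the problem was open. We prove that, for some constant $\varepsilon_0>0$, approximating the optimum within a factor $1+\varepsilon_0$ is PSPACE-hard, even if the ratio $\rho$ of the largest to the smallest weight is below 3. The exact problem is NP-hard for two robots and PSPACE-complete for three. On the positive side, we give a $(1+\varepsilon)$-approximation whose running time is $(2\rho)^{O(k/\varepsilon^3)}$ times a polynomial. It improves on a 12-approximation that takes time $(n\rho)^{O(k)}$.

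## 1 Introduction

Pipelines, borders and railway tracks must be inspected again and again, and some of their points need attention more often than others. When several robots share this work, a robot can leave an urgent point while a neighbor covers for it. We ask how hard it is to plan such cooperation.

In the *patrol-scheduling problem*, $k$ robots of unit speed serve $n$ weighted sites. The latency of a site is the longest time it goes unvisited, and we minimize the maximum of weight times latency. We consider sites on a line and write $\rho=w_{\max}/w_{\min}$ for the ratio of the extreme weights.

**Related Work.** In a general metric the problem contains the traveling salesman problem. For one robot, Alamdari et al. [3] gave $O(\log n)$- and $O(\log\rho)$-approximations; see also [10]. Afshani et al. [1] obtained an $O(k^2\log\rho)$-approximation for $k$ robots, later improved by Chen et al. [4], and studied cyclic solutions for uniform weights in [2]. Ho and Ouaknine [11] proved that the exact single-robot problem is PSPACE-complete on general graphs. The related pinwheel problem has a PTAS [13] and was recently shown to be PSPACE-complete [9].

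None of these lower bounds applies to a line. There, a single robot is optimal when it zigzags between the extreme sites. With uniform weights, disjoint zigzags are optimal for every $k$ and can be found in polynomial time [1, 16].

For arbitrary weights on a line, Chuangpishit et al. [5] gave a $\sqrt3$-approximation for two robots. Damaschke [6] improved this to a PTAS, and records in [6, 7] that the complexity of the two-robot problem is open. For $k$ robots, Afshani et al. [1] gave a 12-approximation running in time $(n\rho)^{O(k)}$ and asked for a better ratio. We are not aware of any earlier hardness result on the line, for any number of robots.

**Challenges.** A line leaves little room for gadgets. Robots may be assumed never to pass each other, so information can travel only through the timing of visits by neighbors. Moreover, a deadline is just an upper bound on the time between two visits. To encode discrete choices we need constraints that allow two durations but forbid those in between.

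Hardness of approximation raises a further difficulty. If every deadline is relaxed by a constant factor, each robot adds a constant timing error, and these errors must not build up along the line.

**Our results.** Section 3 shows that one robot can force the time between its rounds to lie in any prescribed union of intervals within a narrow range. It can also pass the times of its rounds to its neighbor with a prescribed tolerance. All our lower bounds use this construction, and all hold for $\rho<3$.

In Section 4 we prove our main result: approximating the optimal latency on a line within some constant factor $1+\varepsilon_0$ is PSPACE-hard (Theorem 1). Thus there is no PTAS unless P = PSPACE. We also show, unconditionally, that near-optimal periodic schedules can require a period exponential in $k$.

In Section 5 we show that the exact problem is NP-hard for two robots (Theorem 2), which answers the question in [6, 7] of whether it is polynomial, unless P = NP. For three robots it is PSPACE-complete (Theorem 3).

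In Section 6 we give a $(1+\varepsilon)$-approximation (Theorem 4). For fixed $\varepsilon$ it runs in polynomial time whenever the 12-approximation of [1] does, namely for constant $k$ and polynomially bounded $\rho$. By Theorem 1, its dependence on $k$ cannot be made polynomial unless P = PSPACE.

## 2 Problem Definition

Let $P\subset\mathbb R$ be a set of $n>k$ sites with weights $w(x)>0$. All numbers are rational and given in binary. A *schedule* consists of 1-Lipschitz functions $f_1,\dots,f_k:[0,\infty)\to\mathbb R$. Site $x$ is *visited* at time $t$ if $f_j(t)=x$ for some $j$.

The *latency* of $x$ is the supremum of the lengths of open time intervals without a visit to $x$. The *weighted latency* of a schedule is the maximum over $x$ of $w(x)$ times the latency of $x$. Its infimum over all schedules is $L^*$.

A target value $L$ gives each site a *deadline* $D(x)=L/w(x)$. A schedule *meets* $D$ if every site $x$ has latency at most $D(x)$, and $D$ is *feasible* if some schedule meets it. A schedule is *two-sided* if it is defined for all $t\in\mathbb R$, and *ordered* if $f_1\le\dots\le f_k$ at all times. Two standard facts are proved in the appendix.

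**Observation 1.** *We have $L^*\le L$ if and only if some ordered two-sided schedule meets the deadlines $L/w(x)$.*

**Lemma 1.** *Deciding whether $L^*\le L$ is in PSPACE.*

## 3 Encoding Constraints by Sites in $\mathbb R^1$

A *chain* with $k\ge2$ *stages* consists of:

- an integer $m\ge1$;
- sets $A_1=\{0\}$ and $A_2,\dots,A_k\subseteq[-m,m]$, each a nonempty finite union of closed intervals with integer endpoints (single points are allowed);
- integer tolerances $\sigma_1,\dots,\sigma_{k-1}\in[0,m]$.

A *$\delta$-solution* assigns to each stage $j$ a real sequence $(h^j_i)_{i\in\mathbb Z}$ such that
$$\operatorname{dist}(h^j_{i+1}-h^j_i,\;A_j)\le\delta\qquad\text{and}\qquad|h^{j+1}_i-h^j_i|\le\sigma_j+\delta .$$
A *solution* is a 0-solution.

We turn a chain into an instance with $k$ robots. Let $U=10m$ and $G=20U$. Let $d_1=10U$ and $d_j=d=7U$ for $j\ge2$. Put $s_0=0$ and $s_j=s_{j-1}+d_j$. The sites are as follows.

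| Site | Position | Deadline |
|---|---|---|
| left end | $s_0$ | $G$ |
| guard, for $1\le j\le k$ | $y_j=s_j-1$ | $2d_j-2$ |
| relay, for $1\le j<k$ | $s_j$ | $d_j+\sigma_j$ |
| right end | $s_k$ | $2d_k$ |
| filter, for $j\ge2$ and each component $(\alpha,\beta)$ of $(-4m,4m)\setminus A_j$ | $s_{j-1}+4U-\beta/2$ | $12U+\alpha+\beta$ |

Each site has weight $w(x)=1/D(x)$. All deadlines lie in $[7U,20U]$, so $\rho<3$.

The intuition is that robot $j$ works in $[s_{j-1},s_j]$ and is at $s_{j-1}$ at the times $iG+h^j_i$. While it is there, the relay $s_j$ needs a visit from robot $j+1$, which ties $h^{j+1}$ to $h^j$. In the middle of each round the robot has time for a short *dip* from $s_j$ to the left. If the round lasts longer than $G+\alpha$, the filter for $(\alpha,\beta)$ must be visited during the dip. But a dip that deep is possible only if the round lasts at least $G+\beta$.

**Lemma 2.** *If the chain has a solution, then $L^*\le1$.*

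*Proof.* Let $a^j_i=iG+h^j_i$, and let $g=a^j_{i+1}-a^j_i\in G+A_j$ be the length of a round. Robot $j$ always moves at full speed. It leaves $s_{j-1}$ at time $a_i^j$ and runs to $s_j$. It then moves left for time $(g-2d_j)/2$, returns to $s_j$, and runs back to $s_{j-1}$. For $j=1$ the dip is empty.

The left end has latency $G$. Around time $a^j_i$, robot $j$ is away from $y_j$ for $2d_j-2$ time units and from $s_j$ for $2d_j$. Its other absences from these two sites last at most $g-2d_j+2\le7U$. This settles the guards and the right end. For $j<k$, robot $j+1$ visits $s_j$ at time $a^{j+1}_i$. This splits the long absence into two parts of length at most $d_j+\sigma_j$, which settles the relays.

Consider a filter at $s_{j-1}+c$, where $c=4U-\beta/2$. Its deadline is at least $12U-8m$. It is visited at the times $a^j_i\pm c$, and $2c\le8U+4m$. If $g\le G+\alpha$, then $g-2c\le12U+\alpha+\beta$, as required. Otherwise $g\ge G+\beta$, and the dip goes down to $s_{j-1}+2d-g/2\le s_{j-1}+c$. The remaining absences then have lengths $2(d-c)=6U+\beta$ and $g-G-\beta\le5m$. ∎

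The converse must exclude all other forms of cooperation, also when the deadlines are relaxed.

**Lemma 3.** *Let $0\le\eta\le1/20$. If an ordered two-sided schedule meets the deadlines $D(x)+\eta$, then the chain has a $3\eta$-solution.*

*Proof.* **Step 1: no robot moves far to the left.** We claim that
$$f_{j+1}(t)>y_j\qquad\text{for all }t\text{ and }1\le j<k. \tag{1}$$
We use downward induction on $j$. Suppose $f_{j+1}(t)\le y_j$. Since $y_{j+1}=y_j+d$, robots $1,\dots,j+1$ are left of $y_{j+1}$ throughout $(t-d,t+d)$. This interval is longer than $2d-2+\eta$, so a robot of higher index visits $y_{j+1}$. Hence $j+2\le k$ and $f_{j+2}\le y_{j+1}$ at some time, contradicting the induction hypothesis.

**Step 2: the first robot.** We will construct times $a^j_i$ that satisfy the following invariant for $j=1,\dots,k$.

> $(I_j)$ For all $i\in\mathbb Z$ we have $f_j(a^j_i)\le s_{j-1}$ and $|a^j_{i+1}-a^j_i-G|\le3m+\frac12$. Robots $1,\dots,j-1$ never reach a site to the right of $s_{j-1}$.

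By (1), only robot 1 visits $s_0$ and $y_1$. Suppose $f_1\le s_0$ at two times $t<t'$ with $t'-t<G-2$. Then $y_1$ is unvisited during $(t-d_1+1,\;t'+d_1-1)$, so $t'-t\le\eta$.

The times with $f_1\le s_0$ therefore form groups of diameter at most $\eta$, at least $G-2$ apart. By the deadline of $s_0$, consecutive groups are at most $G+\eta$ apart. Choose a time $a^1_i$ from each group, in increasing order. Then
$$G-2\le a^1_{i+1}-a^1_i\le G+3\eta, \tag{2}$$
and $(I_1)$ holds.

Now assume $(I_j)$ and write $a_i=a^j_i$.

**Step 3: who visits which site.** By $(I_j)$ we always have $f_j\le s_{j-1}+G/2+2m\le s_j+3U+2m$. Every site to the right of $s_j$ lies at or beyond $s_j+4U-2m$, so robots $1,\dots,j$ never reach such a site. Together with (1) and $(I_j)$, this shows:

- the sites strictly between $s_{j-1}$ and $s_j$ are visited only by robot $j$;
- $s_j$ is visited only by robots $j$ and $j+1$;
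- $y_{j+1}$ is visited only by robot $j+1$.

**Step 4: the relay.** Let $(u_i,v_i)$ be the maximal open interval around $a_i$ on which $f_j<s_j$. The speed limit gives $u_i\le a_i-d_j$ and $v_i\ge a_i+d_j$.

Suppose $j<k$, and put $p=d_j+\sigma_j+\eta$. Let $W_i$ be the set of times in $(u_i,v_i)$ at which $s_j$ is visited, necessarily by robot $j+1$. It is nonempty because $2d_j>p$.

Take $t<t'$ in $W_i$. Robot $j+1$ does not reach $y_{j+1}$ between these times, since that trip would leave $s_j$ unvisited for at least $2d-2>p$. Hence $y_{j+1}$ is unvisited during $(t-d+1,\;t'+d-1)$, which gives $t'-t\le\eta$.

So $W_i$ has diameter at most $\eta$. By the deadline of $s_j$, each of its points is within $p+\eta$ of both $u_i$ and $v_i$. Choose $a^{j+1}_i\in W_i$. Then
$$|a^{j+1}_i-a_i|\le\sigma_j+2\eta, \tag{3}$$
and $v_i-u_i\le2p+2\eta\le2d_j+3m$. The last bound also holds for $j=k$, by the deadline of $s_k$. In both cases,
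$$v_i\le a_i+d_j+3m\qquad\text{and}\qquad u_i\ge a_i-d_j-3m. \tag{4}$$

**Step 5: the filters.** Let $g=a_{i+1}-a_i$. We show that
$$\operatorname{dist}(g-G,\;A_j)\le3\eta. \tag{5}$$
By (4) and $(I_j)$ we have $v_i<a_{i+1}$. Hence $v_i\le u_{i+1}$ and
$$g\ge2d_j+(u_{i+1}-v_i).$$
For $j=1$ this gives $g\ge G$, and (5) follows from (2).

Let $j\ge2$, and suppose $g-G\notin A_j$. Then $g-G$ lies in a component $(\alpha,\beta)$ of $(-4m,4m)\setminus A_j$. Let $z=s_{j-1}+c$ be its filter, with $c=4U-\beta/2$. If robot $j$ visited $z$ during $[v_i,u_{i+1}]$, we would have $g\ge2d+2(d-c)=G+\beta$. So it does not.

The guard $y_j$ is unvisited during $(a_i-d+1,\;a_i+d-1)$. Robot $j$ therefore reaches it at a time $t\in[a_i+d-1,\;a_i+d-1+\eta]$. The robot is to the right of $z$ at all times less than $d-1-c$ away from $t$. This time interval starts no later than $a_i+c+\eta$. By (4) it extends beyond $v_i$, because $d-1-c>3m+1$.

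The symmetric argument applies before $a_{i+1}$. Thus $z$ is unvisited during $(a_i+c+\eta,\;a_{i+1}-c-\eta)$, and
$$g\le2c+(12U+\alpha+\beta)+3\eta=G+\alpha+3\eta .$$
By $(I_j)$ this excludes $\alpha=-4m$. So $\alpha\in A_j$, and (5) follows.

For $j<k$, (3) and (5) give $|a^{j+1}_{i+1}-a^{j+1}_i-G|\le3m+7\eta$. With Step 3, this establishes $(I_{j+1})$. Finally, (3) and (5) say that $h^j_i=a^j_i-iG$ is a $3\eta$-solution. ∎

In particular, by Observation 1, the chain has a solution if and only if $L^*\le1$.

## 4 Hardness of Approximation

By Lemma 3, a relative error $\varepsilon$ in the latency becomes an additive error $O(\varepsilon m)$ in the chain. We therefore need hard chains in which $m$ is a constant.

We start from a tiling problem over an alphabet $\Sigma=\{1,\dots,K\}$. A *strip* is a list of relations $V_1,\dots,V_N,H_1,\dots,H_{N-1}\subseteq\Sigma^2$. A *labeling* is a list of sequences $u_1,\dots,u_N:\mathbb Z\to\Sigma$ with
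$$(u_j(t),u_j(t+1))\in V_j\qquad\text{and}\qquad(u_j(t),u_{j+1}(t))\in H_j .$$
The next lemma is a standard Turing machine encoding, in the spirit of Orlin's periodic problems [15]. Its proof is in the appendix.

**Lemma 4.** *There is a constant $K$ for which deciding whether a strip has a labeling is PSPACE-hard. Moreover, for all large $N$ there is a strip that has a labeling, but none of period less than $2^N$.*

**Letters.** Let $m=40K+6$, and let all tolerances be 3. The *letters* are $\Lambda=\{\pm1,\dots,\pm2K\}$. They come in four *types*:
$$T_0=\{1,\dots,K\},\quad T_1=-T_0,\quad T_2=\{K+1,\dots,2K\},\quad T_3=-T_2 .$$

A stage is *plain* if its set is $20\Lambda$. At a plain stage of a $\frac14$-solution, each difference $h_{i+1}-h_i$ is within $\frac14$ of $20\ell_i$ for a unique letter $\ell_i$. We call $(\ell_i)_{i\in\mathbb Z}$ the *word* of that stage. Reading off the word discards the errors made so far.

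For sequences $x,y:\mathbb Z\to\Sigma$, define $h[x,y]$ by
$$h_{4t}=h_{4t+2}=0,\qquad h_{4t+1}=20x_t,\qquad h_{4t+3}=20(K+y_t).$$
Its word is
$$\dots,\;x_t,\;-x_t,\;K+y_t,\;-(K+y_t),\;x_{t+1},\;\dots \tag{6}$$

**Blocks.** We use the following blocks of stages. Each is appended after a plain stage and ends with a plain stage.

- $\mathrm{Forbid}(B,r)$, for $B\subseteq\Lambda$ and $r\in\{2,3\}$. Put $\Delta=6/(r-1)$. The block has one stage with the set
$$\{20\ell+\Delta:\ell\in B\}\;\cup\;\bigcup_{\ell\in\Lambda\setminus B}[20\ell-6,\;20\ell+6],$$
followed by a plain stage.
- $\mathrm{FreeX}$. The block has $7K$ stages whose set is $20\Lambda$ with $20T_0$ and $20T_1$ each replaced by its convex hull, followed by a plain stage.
- $\mathrm{FreeY}$. This is the same with $T_2$ and $T_3$ in place of $T_0$ and $T_1$.

**Lemma 5.** *In any $\frac14$-solution the following hold.*

1. *$\mathrm{Forbid}(B,r)$ leaves the word unchanged, and the word has no $r$ consecutive letters in $B$.*
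2. *$\mathrm{FreeX}$ preserves the type of every letter and leaves the letters in $T_2\cup T_3$ unchanged. $\mathrm{FreeY}$ preserves types and leaves the letters in $T_0\cup T_1$ unchanged.*

*Conversely, $\mathrm{Forbid}(B,r)$ can be solved exactly from $h[x,y]$ to $h[x,y]$ if (6) has no $r$ consecutive letters in $B$. For all $x'$ and $y'$, $\mathrm{FreeX}$ can be solved exactly from $h[x,y]$ to $h[x',y]$, and $\mathrm{FreeY}$ from $h[x,y]$ to $h[x,y']$.*

*Proof.* From one stage to the next, any quantity $h_{i'}-h_i$ changes by at most $6.5$.

In $\mathrm{Forbid}(B,r)$, a difference with letter $\ell$ is within $6.75$ of $20\ell$ at the middle stage and within $13.25$ at the last stage. So its letter is unchanged. At the middle stage, the parts of the set belonging to other letters are at least 14 away from $20\ell$. Hence, if $\ell\in B$, the difference has grown by at least $\Delta-\frac12$. With $r$ consecutive letters in $B$, some $h_{i+r}-h_i$ would grow by at least $r(\Delta-\frac12)\ge7.5$, which is impossible.

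In $\mathrm{FreeX}$ and $\mathrm{FreeY}$, the components of the set are at least 20 apart. So every difference stays within $\frac14$ of the same component. This proves the second claim.

For the converse, consider a maximal run $\ell_i,\dots,\ell_{i+s-1}$ of letters in $B$, where $s\le r-1$. At the middle stage add $-3,\,-3+\Delta,\,\dots,\,-3+s\Delta$ to $h_i,\dots,h_{i+s}$. These shifts lie in $[-3,3]$, and different runs shift different entries. Each difference with a letter in $B$ grows by $\Delta$, and the others change by at most 6, as required.

For the two Free blocks, interpolate linearly. Each entry moves by less than $20K$ in $7K+1$ steps. ∎

**The chain.** After the stage $A_1=\{0\}$, put $14K$ stages with the set $[-m,m]$ and then a plain stage. By linear interpolation, this prefix can be solved exactly from the zero sequence to any $h[x,y]$.

Next append $\mathrm{Forbid}(T_0\cup T_2,2)$, $\mathrm{Forbid}(T_1\cup T_3,2)$, and $\mathrm{Forbid}(T_\tau\cup T_{\tau+1},3)$ for each $\tau$ modulo 4. The first two blocks force consecutive types to differ by $\pm1$ modulo 4. The others force the sign to be constant. After reversing and shifting the indices if necessary, we may assume that $\ell_i$ has type $i\bmod4$. By Lemma 5 this remains true at every plain stage. We write $x_t=\ell_{4t}$ and $y_t=\ell_{4t+2}-K$.

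For relations $Q,Q'\subseteq\Sigma^2$, let $\mathrm{Check}(Q,Q')$ consist of the blocks $\mathrm{Forbid}(B,2)$ for the following sets $B$, where $a,b\in\Sigma$:

- $\{a,-b\}$ and $\{K+a,-(K+b)\}$ for $a\ne b$;
- $\{-a,K+b\}$ for $(a,b)\notin Q$;
- $\{-(K+a),b\}$ for $(a,b)\notin Q'$.

A word with our pattern of types passes these blocks if and only if it has the form (6), with $(x_t,y_t)\in Q$ and $(y_t,x_{t+1})\in Q'$ for all $t$.

Let $\mathrm{Id}$ be the equality relation, and let $H_j^{-1}=\{(b,a):(a,b)\in H_j\}$. We complete the chain as follows.

> **For** $j=1,\dots,N$:
> 1. Append $\mathrm{Check}(\mathrm{Id},V_j)$.
> 2. If $j<N$, append $\mathrm{FreeX}$, then $\mathrm{Check}(H_j^{-1},\Sigma^2)$, then $\mathrm{FreeY}$.

**Theorem 1.** *There is a constant $\varepsilon_0>0$ such that, for sites in $\mathbb R^1$, it is PSPACE-hard to distinguish $L^*\le1$ from $L^*>1+\varepsilon_0$. This holds even if $\rho<3$, the weights come from a fixed finite set, and there are $O(k)$ sites, at half-integer positions of size $O(k)$.*

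*Proof.* The chain has $k=\Theta(N)$ stages and constant $m$, so the instance from Section 3 has the stated form. Let $\varepsilon_0=1/(20G)$.

Suppose the strip has a labeling. Use $h[u_j,u_j]$ in the $j$-th $\mathrm{Check}(\mathrm{Id},V_j)$. Then move to $h[u_{j+1},u_j]$ in $\mathrm{FreeX}$, and to $h[u_{j+1},u_{j+1}]$ in $\mathrm{FreeY}$. By Lemma 5 this gives a solution, and Lemma 2 gives $L^*\le1$.

Suppose $L^*\le1+\varepsilon_0$. Since all deadlines are at most $G$, Observation 1 and Lemma 3 with $\eta=1/20$ give a $\frac14$-solution. Let $u_j$ be the sequence $x$ during the $j$-th $\mathrm{Check}(\mathrm{Id},V_j)$. That check gives $y=u_j$ and $(u_j(t),u_j(t+1))\in V_j$.

The following $\mathrm{FreeX}$ preserves $y$, so the next check gives $(u_j(t),x_t)\in H_j$ for the new $x$. This $x$ is preserved by $\mathrm{FreeY}$ and is therefore $u_{j+1}$. So the strip has a labeling, and the theorem follows from Lemma 4. ∎

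**Corollary 1.** *For infinitely many $k$ there is an instance in $\mathbb R^1$ with $O(k)$ sites and $\rho<3$ in which every periodic schedule of weighted latency at most $(1+\varepsilon_0)L^*$ has period at least $2^{\Omega(k)}$ times the diameter of $P$.*

*Proof.* Use the strips from the second part of Lemma 4, for which $L^*\le1$. Extend a schedule of period $\tau$ to all of $\mathbb R$ and order it. Translation by $\tau$ shifts the groups in Step 2 of Lemma 3 by some number $\pi\ge1$, and $\tau\ge\pi(G-2)$.

Make the choices in that proof for $i=1,\dots,\pi$ and extend them periodically. Then all words have period $\pi$, so the labeling has period $\pi/4\ge2^N$. The diameter of $P$ is $O(k)$. ∎

## 5 Two and Three Robots

We now keep the number of stages fixed and let $m$ be large.

**Theorem 2.** *Deciding whether $L^*\le1$ is NP-hard for two robots in $\mathbb R^1$, even if $\rho<3$.*

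*Proof.* It is NP-complete to decide whether a positive integer $B$ is a nonnegative integer combination of given positive integers $b_1,\dots,b_r$ [14]. Take the two-stage chain with $A_2=\{2b_1,\dots,2b_r,-2B\}$ and $\sigma_1=B$, and with $m$ large enough.

The sequence $h^1$ is constant, and we may take it to be 0. A solution is then a two-sided infinite walk in $[-B,B]$ with steps in $A_2$. It must use the step $-2B$ infinitely often, and this step can only go from $B$ to $-B$. Between two such steps, the positive steps sum to $2B$. Conversely, any representation of $B$ can be repeated forever. Now apply Lemmas 2 and 3. ∎

Three stages give a walk in two dimensions. In the *box-walk problem* we are given positive integers $N_1,N_2$ and a finite set $M\subset\mathbb Z\times[-N_2,N_2]$ of integer *moves*. We ask for a two-sided infinite walk in $[0,N_1]\times[0,N_2]$ with all steps in $M$. Rounding down turns a walk through real points into one through integer points.

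We use a theorem of Fearnley and Jurdziński [8]. A *bounded one-counter automaton* is a directed multigraph with integer edge weights, together with a bound $b$, all in binary. Its configurations are the pairs $(q,c)$ of a vertex $q$ and an integer $c\in[0,b]$. An edge from $q$ to $q'$ of weight $p$ leads from $(q,c)$ to $(q',c+p)$, provided $c+p\in[0,b]$. For vertices $q_0\ne q_f$, deciding whether $(q_f,0)$ is reachable from $(q_0,0)$ is PSPACE-complete. (The guards and the nonzero target value allowed in [8] are simulated by extra edges.)

A box walk has no control state. As in Hopcroft and Pansiot [12], we make up for this by spending several moves on each transition.

**Lemma 6.** *The box-walk problem is PSPACE-hard.*

*Proof.* **Rules.** Let $C$ be the number of configurations, and number the vertices from 0. Encode $(q,c)$ as $3C+q(b+1)+c\in[3C,4C)$. Each usable edge becomes a *rule* $e$ that adds a number $t_e$ to any integer in an interval $[l_e,l_e+\omega_e]$. Here $\omega_e\le b$ and $|t_e|<C$, and the interval and its image lie in $[3C,4C)$.

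Add an *idle* rule from $(q_f,0)$ to itself, and a *restart* rule from $(q_f,0)$ to $(q_0,0)$. The restart rule has $|t_e|>b$. Put $\gamma_e=-C$ for the restart rule and $\gamma_e=1$ for all others.

**Moves.** Number the rules $e=1,\dots,E$. Let $T=10E$ and $R=10C$, and define
$$n_{e,1}=T^5+T^2+e,\qquad n_{e,2}=T^5+T^3+eT-e,\qquad n_{e,3}=T^5+T^4-eT .$$
Their sum is $n^*=3T^5+T^4+T^3+T^2$ for every $e$. The box has $N_1=Rn^*+C$ and $N_2=10C$. There is one *reset* move $(-Rn^*,0)$, and each rule has a first, a second and a third move:
$$(Rn_{e,1}+\gamma_e,\;-l_e),\qquad(Rn_{e,2},\;N_2-\omega_e),\qquad(Rn_{e,3},\;l_e+t_e+\omega_e-N_2).$$

**From a run to a walk.** Suppose $(q_f,0)$ is reachable. Pad a shortest run to exactly $C$ steps with the idle rule, and append the restart rule. Start at the point whose first coordinate is 0 and whose second coordinate encodes $(q_0,0)$. For each rule, make its three moves in order and then reset. This is a closed walk in the box.

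**From a walk to a run.** All moves other than the reset increase the first coordinate, so resets occur infinitely often in both directions. Call the moves between two consecutive resets a *pass*. A pass starts with first coordinate in $[0,C]$ and ends with it in $[Rn^*,Rn^*+C]$.

Every $n_{e,r}$ lies in $[T^5,1.1T^5]$, and $n^*\in[3T^5,3.2T^5]$. Hence a pass has exactly three moves. Since $R>4C$, their numbers $n_{e,r}$ sum to exactly $n^*$. The difference of the two sides has the form $\sum_{i=0}^4\kappa_iT^i$ with $|\kappa_i|\le3E<T$, so all $\kappa_i$ vanish. Thus the pass consists of the three moves of a single rule $e$, in some order.

A pass and its reset change the first coordinate by $\gamma_e$. So restart passes occur infinitely often.

Let the pass change the second coordinate from $Y$ to $Y+t_e$. The second move of $e$ can only start in $[0,\omega_e]$, and it ends in $[N_2-\omega_e,N_2]$. There are four kinds of passes.

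1. The order is $1,2,3$. Then $Y\in[l_e,l_e+\omega_e]$, so the pass applies rule $e$. Both ends lie in $[3C,4C)$.
2. The order is $3,2,1$. Then rule $e$ takes $N_2-(Y+t_e)$ to $N_2-Y$. Both ends lie in $(6C,7C]$.
3. The second move comes first. Then $Y\le b$, and both ends lie in $[0,2C)$.
4. The second move comes last. Then $Y+t_e\ge N_2-b$, and both ends lie in $(8C,10C]$.

The four ranges are disjoint, so all passes are of the same kind. In kind 3, every pass would start and end in $[0,b]$, and in kind 4 in $[N_2-b,N_2]$. Both are impossible for a restart pass. In kind 1, the passes between two consecutive restarts form a run from $(q_0,0)$ to $(q_f,0)$. In kind 2 they do so when read backwards. ∎

**Theorem 3.** *For every fixed $k\ge3$, deciding whether $L^*\le1$ for $k$ robots in $\mathbb R^1$ is PSPACE-complete, even if $\rho<3$.*

*Proof.* Membership is Lemma 1. Given a box-walk instance, let $\mu=4N_2+2$ and take the three-stage chain with
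$$A_2=\{\mu x:(x,y)\in M\},\quad A_3=\{\mu x+2y:(x,y)\in M\},\quad\sigma_1=\mu N_1/2,\quad\sigma_2=N_2,$$
and with $m$ large enough. A walk $(X_i,Y_i)$ gives the solution
$$h^1_i=0,\qquad h^2_i=\mu X_i-\sigma_1,\qquad h^3_i=h^2_i+2Y_i-\sigma_2 .$$

Conversely, translate a solution so that $h^1=0$. The same formulas then define points $(X_i,Y_i)$ of the box. Write the $i$-th differences of $h^2$ and $h^3$ as $\mu x$ and $\mu x'+2y'$, with $(x',y')\in M$. They differ by at most $2N_2$, so $\mu|x-x'|\le4N_2$ and $x=x'$. Hence the $i$-th step of the walk is $(x',y')$.

For $k>3$, append stages with set $[-m,m]$ and tolerance 0. Lemmas 2, 3 and 6 complete the proof. ∎

## 6 An Approximation Scheme in $\mathbb R^1$

Fix $0<\varepsilon\le1/32$ and a target $L$. Scale space and time so that the deadlines lie in $[1,\rho]$. We give a procedure that either correctly reports that $D$ is infeasible or finds a schedule meeting $(1+32\varepsilon)D$.

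Like [6], we round to a finite problem, and like [1], we concatenate pieces of schedules by doubling. To lose only a factor $1+O(\varepsilon)$, we adapt the resolution of both space and time to the nearby deadlines.

**Cells.** Define the *local scale*
$$\lambda(x)=\min_{z\in P}\bigl(D(z)+|x-z|\bigr).$$
It is 1-Lipschitz and at least 1, and $\lambda(z)\le D(z)$ for every site $z$.

Repeatedly take the leftmost site $x$ not yet covered, and create the *cell* $[x,\;x+\varepsilon^2\lambda(x)]$. The cells are disjoint, and a cell containing a site $z$ has length at most $2\varepsilon^2\lambda(z)$. The *deadline* of a cell is the smallest deadline of its sites.

**Lemma 7.** *If $D$ is feasible, there are at most $N_0=7k\varepsilon^{-2}(1+\log_2\rho)$ cells.*

*Proof.* Fix an integer $h\in[0,\log_2\rho]$, and consider the cells whose left endpoint $x$ has $\lambda(x)\in[2^h,2^{h+1})$. Each such $x$ is within $2^{h+1}$ of a site with deadline below $2^{h+1}$. All those sites are visited in one time window of length $2^{h+1}$, so they lie in $k$ intervals of that length. The endpoints $x$ therefore lie in $k$ intervals of length $6\cdot2^h$. They are more than $\varepsilon^22^h$ apart, so there are at most $7k/\varepsilon^2$ of them. ∎

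**A finite system.** The endpoints of the cells are the *nodes*, and the segments between consecutive nodes are the *edges*. In particular, every cell is an edge. Powers of two may have negative exponents below.

- An edge $e$ has a *tick* $\theta_e$, the largest power of two not exceeding $\varepsilon|e|$. A robot either waits at a node or crosses an edge. A crossing of $e$ starts at a multiple of $\theta_e$ and lasts exactly $\lfloor|e|/\theta_e\rfloor-1$ ticks.
- A cell with deadline $D$ has a *timer*, whose tick $\theta'$ is the largest power of two not exceeding $\varepsilon D$. The timer increases by one at each multiple of $\theta'$, and it is reset to 0 whenever a crossing of the cell ends. It may never exceed $\kappa=\lfloor(1+24\varepsilon)D/\theta'\rfloor+1$.

At any instant, timers increase first, then crossings end, and then new crossings start. A *run* is an evolution of $k$ robots and the timers that obeys these rules.

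**Lemma 8.** *If $D$ is feasible, there is an infinite run.*

*Proof.* Take a schedule that meets $D$. For each robot $f$, cut the time axis into consecutive pieces: a piece starting at time $t$ has length $\varepsilon\mu$, where $\mu=\lambda(f(t))$. In each piece, add two outward round trips of depth $4\varepsilon^2\mu$, at the leftmost and the rightmost point reached. At speed at most $1+16\varepsilon$, the new path fits in the same piece.

Suppose the robot visits a site $z$ during the piece. Then $\mu/2\le\lambda(z)\le2\mu$. So the new path traverses the whole cell of $z$ during the piece, and the piece has length at most $2\varepsilon D(z)$.

Consequently, a cell with deadline $D$ is traversed within every time window of length $(1+4\varepsilon)D$. Slow the schedule down to unit speed. The same then holds for windows of length $(1+4\varepsilon)(1+16\varepsilon)D\le(1+24\varepsilon)D$.

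Now list the successive distinct nodes visited by each robot. A passage over an edge $e$, from the last moment at one endpoint to the first moment at the other, occupies an interval $[t,t']$ with $t'-t\ge|e|$. Replace it by a crossing that starts at the first multiple of $\theta_e$ at or after $t$. This crossing ends by time $t'$. Let the robot wait at nodes the rest of the time.

Every window of length $(1+24\varepsilon)D$ contains the end of a crossing of the cell. So its timer, started at 0, never exceeds $\kappa$. ∎

**Lemma 9.** *A periodic run yields a periodic schedule that meets $(1+32\varepsilon)D$.*

*Proof.* Consecutive ends of crossings of a cell with deadline $D$ are at most $(\kappa+1)\theta'\le(1+26\varepsilon)D$ apart. Each crossing visits all sites of the cell and lasts at most $2\varepsilon^2D\le\varepsilon D$. So these sites have latency at most $(1+27\varepsilon)D$.

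A crossing of $e$ lasts at least $(1-2\varepsilon)|e|$. Slowing down to unit speed therefore gives latency at most $(1+27\varepsilon)D/(1-2\varepsilon)\le(1+32\varepsilon)D$. ∎

**Finding a run.** A robot is either at a node, or on an edge with a direction and $O(1/\varepsilon)$ remaining ticks. With at most $N_0$ cells this gives $a=O(N_0/\varepsilon)$ possibilities. A *state* consists of a multiset of $k$ such possibilities and the values of the timers. The number of states is at most
$$2^{a+k}\cdot O(1/\varepsilon)^{N_0}=(2\rho)^{O(k/\varepsilon^3)}.$$

Let $\theta$ be the smallest tick and $2^H\theta$ the largest. Then $H$ is polynomial in the input size and $1/\varepsilon$. The possible changes of state at time $i\theta$ depend only on the largest $h\le H$ such that $2^h$ divides $i$. Call this relation on states $R_h$. It is computed by trying at most $3^k$ choices from each state.

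> **Decide**$(P,D,\varepsilon)$
> 1. Compute the cells. If there are more than $N_0$, return FALSE.
> 2. Compute $R_0,\dots,R_H$, and let $M_0$ be the identity relation.
> 3. For $h=0,\dots,H-1$, let $M_{h+1}$ be the composition $M_hR_hM_h$.
> 4. If the directed graph of $M_HR_H$ has a cycle, return the corresponding schedule. Otherwise return FALSE.

By induction, $M_h$ describes the steps strictly between two consecutive multiples of $2^h\theta$. So an infinite run gives a cycle of $M_HR_H$, and a cycle gives a periodic run. The returned schedule is stored as the cycle, together with the intermediate states witnessing each pair in each $M_h$. From these, the positions of the robots at any given time can be recovered by descending through the $H$ levels.

**Theorem 4.** *For $k$ robots and sites in $\mathbb R^1$ with arbitrary weights, a $(1+\varepsilon)$-approximate schedule can be computed in time $(2\rho)^{O(k/\varepsilon^3)}$ times a polynomial in the input size.*

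*Proof.* Let $d_{\min}$ be the smallest distance between two sites. In a time window shorter than $d_{\min}$ at most $k<n$ sites are visited, so $L^*\ge w_{\min}d_{\min}$. A single zigzag gives $L^*\le2w_{\max}\operatorname{diam}(P)$.

Call **Decide** for $L=(1+\varepsilon)^iw_{\min}d_{\min}$, with $i=0,1,\dots$, until it succeeds. By Lemmas 7 and 8, this happens after polynomially many calls, with $L\le(1+\varepsilon)L^*$. By Lemma 9, the schedule has weighted latency at most $(1+32\varepsilon)(1+\varepsilon)L^*$. Each call takes time polynomial in the number of states and in $H$. Rescaling $\varepsilon$ proves the theorem. ∎

## 7 Conclusion and Future Work

Patrolling a line is easy with one robot or with uniform weights. With weights that differ by less than a factor of three, it is NP-hard for two robots, PSPACE-complete for three, and PSPACE-hard to approximate for many.

Three questions remain. Our constant $\varepsilon_0$ is very small, and the exact threshold of approximability on the line is unknown. For two robots we have shown only weak NP-hardness, and we do not know whether that problem lies in NP. Finally, our scheme is not polynomial when $\rho$ is superpolynomial, and it would be interesting to remove this dependence for every fixed $k\ge3$.

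## Appendix

### A Proofs for Section 2

*Proof of Observation 1.* A two-sided schedule can be restricted to $t\ge0$. Conversely, suppose $L^*\le L$, and for each $r\ge1$ take a schedule of weighted latency at most $L+1/r$. Project the robots onto the convex hull of $P$ and sort their positions at each time. This preserves the speed limit and all visits.

Shift the $r$-th schedule so that it starts at time $-r$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to an ordered two-sided schedule.

Suppose the limit left a site $x$ unvisited on an open interval longer than $L/w(x)$. On a compact subinterval that is still longer than $L/w(x)$, all robots would keep a positive distance from $x$. The same would hold in the subsequence for all large $r$, a contradiction. ∎

*Proof of Lemma 1.* We round to integer times; compare [2, 6]. Scale so that all positions and deadlines are integers. Take a two-sided schedule in the convex hull of $P$ that meets $D$.

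For an integer $t$, a robot visits at most one integer point during $[t,t+1)$. If it visits one, place it at that point at time $t$. If it is placed at $x$ at time $t$ and at $x'$ at time $t'>t$, then $|x-x'|<t'-t+1$, and so $|x-x'|\le t'-t$. The remaining integer times can therefore be filled in by unit steps and waiting.

The set of visit times of a site $x$ is closed, so every interval $[t,t+D(x))$ contains a visit. After rounding, any $D(x)$ consecutive integer times include a visit.

Consider the graph whose vertices record $k$ integer positions and, for each site $x$, the time since its last visit, which must be less than $D(x)$. Its edges are the legal unit steps. We have shown that $D$ is feasible if and only if this graph has a cycle. A vertex has polynomial size, so a cycle can be guessed in polynomial space, and NPSPACE = PSPACE. ∎

### B Proof of Lemma 4

Fix a deterministic one-tape Turing machine that decides a PSPACE-complete language in polynomial space. We may assume that on halting it moves to cell 1 and then stays in the same configuration forever. For a given input, choose $N$ polynomial in its length so that the machine uses at most $N$ cells and halts in fewer than $2^N$ steps. Any larger $N$ also works.

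Write a configuration as $N$ symbols from a fixed alphabet, with the state attached to the scanned cell and with end markers outside the $N$ cells. The next symbol of a cell is a function $F$ of its own symbol and those of its two neighbors. Extend $F$ arbitrarily to all triples.

An element of $\Sigma$ is a tuple $(\gamma^-,\gamma,\gamma^+,b,c,\varphi)$ of three symbols, a counter bit $b$, an incoming carry $c$, and a flag $\varphi$. The relations impose the following conditions.

- $H_j$ requires that $\gamma^+$ in column $j$ equals $\gamma$ in column $j+1$, and that $\gamma$ in column $j$ equals $\gamma^-$ in column $j+1$. The two flags must be equal, and the carry of column $j+1$ must equal $b\wedge c$ of column $j$.
- $V_j$ requires that the next counter bit is $b\oplus c$. The next $\gamma$ must be $F(\gamma^-,\gamma,\gamma^+)$ if $\varphi=0$, and the $j$-th symbol of the initial configuration if $\varphi=1$.
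- $V_1$ also requires that $c=1$, that $\gamma^-$ is an end marker, and that $\gamma$ carries the accepting state whenever $\varphi=1$.
- $V_N$ also requires that $\gamma^+$ is an end marker and that $\varphi=b\wedge c$.

In any labeling, the bits $b$ form a counter that increases by one modulo $2^N$ at each time step. The flag is raised exactly when all bits are 1. At the next time step the symbols form the initial configuration. They then follow the machine for $2^N-1$ steps, after which the flag is raised again and the configuration must be accepting.

So a labeling exists only if the machine accepts. Conversely, repeating an accepting computation in this way gives a labeling.

The counter forces every period of a labeling to be a multiple of $2^N$. Fixing an accepted input and letting $N$ grow proves the second statement. ∎
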